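\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\Vol{\mathrm{Vol}}
\def\vol{\mathrm{vol}}
\def\inj{\mathrm{inj}}
\def\IC{(\mathrm{IC}_1)_-}
\def\R{\mathbb{R}}
\def\p{\partial}
\def\e{\varepsilon}
\def\a{\alpha}
\def\b{\beta}

\begin{document}

\title{Ricci flow under Dynkin-type curvature lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Ricci flow with uniform lifespan from any complete non-collapsed manifold on which the negative part of the $1$-isotropic curvature has small Kato constant at one scale. No decay of this constant at smaller scales, no compactness and no curvature upper bound is assumed. In dimensions $n\geq4$, the smallness must depend on the non-collapsing constant. In dimension three, a Ricci flow on $M\times\R$ smooths the metric as soon as the Kato constant of $\Ric_-$ is less than $2$. Consequently the non-collapsed limits of such three-manifolds are topological manifolds, and the constant $2$ is optimal.
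\end{abstract}

\maketitle

\section{Introduction}

Much of the geometry of lower Ricci bounds survives when the pointwise bound is replaced by a bound on a heat kernel average. For a complete manifold $(M^n,g)$ with heat kernel $H$ and a function $V\geq0$, put
$$\kappa_t(V)=\sup_{x\in M}\int_0^t\int_M H(x,y,s)V(y)\,d\vol_g(y)\,ds,\qquad \kappa_t=\kappa_t(\Ric_-),$$
where $\Ric_-$ is the negative part of the lowest eigenvalue of $\Ric$. A \emph{Dynkin bound} is a bound on $\kappa_T$ for a single $T$. A \emph{Kato bound} is a bound $\kappa_t\leq f(t)$ on $(0,T]$ with $f(t)\to0$ as $t\to0$. It is \emph{strong} if $\int_0^T s^{-1}\sqrt{f(s)}\,ds<\infty$. Carron \cite{Car19} and Rose \cite{Rose} proved Li--Yau estimates on closed manifolds under a small Dynkin bound. Carron, Mondello and Tewodrose \cite{CMT1} developed the structure theory of non-collapsed strong Kato limits. In \cite{CMT2} they treated complete manifolds, weakened the integral condition to $\int_0^Ts^{-1}f(s)\,ds<\infty$, and showed that $\kappa_T<1/(n-2)$ makes $M$ bi-Lipschitz to an $\mathrm{RCD}$ space.

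For the Ricci flow, the relevant curvature is the $1$-isotropic curvature. For $n\geq4$, let $\mathrm{C}_{\mathrm{PIC1}}$ be the cone of curvature tensors with
$$R_{1313}+\lambda^2R_{1414}+R_{2323}+\lambda^2R_{2424}-2\lambda R_{1234}\geq0$$
for all orthonormal four-frames and $\lambda\in[0,1]$. For $n=3$, let it be the cone $\Ric\geq0$. With $\mathrm I$ the curvature tensor of the unit sphere, set
$$\IC=\inf\{s\geq0:\Rm+s\,\mathrm I\in\mathrm{C}_{\mathrm{PIC1}}\},\qquad \kappa_{t,\mathrm{IC1}}=\kappa_t(\IC).$$
Then $\Ric_-\leq(n-1)\IC$, with equality if $n=3$. Non-collapsed manifolds with $\IC$ bounded pointwise admit Ricci flows with uniform estimates, by work of Bamler, Cabezas-Rivas and Wilking \cite{BCW}, Simon and Topping \cite{ST1,ST2}, Hochard \cite{Hoc} and Lai \cite{Lai}. Lee \cite[Theorem 1.1]{Lee} extended this to \emph{compact} non-collapsed manifolds of bounded diameter with a \emph{strong} Kato bound on $\IC$. Our first result needs neither compactness nor any decay of $\kappa_{t,\mathrm{IC1}}$.

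\begin{thm}\label{thm:main}
For $n\geq3$ and $v>0$ there are $\e,S,\a>0$, depending only on $n$ and $v$, with the following property. Let $(M^n,g_0)$ be complete, and suppose that for some $T>0$
$$\kappa_{T,\mathrm{IC1}}\leq\e,\qquad \Vol_{g_0}B_{g_0}(x,\sqrt T)\geq vT^{n/2}\quad\text{for all }x\in M.$$
Then there is a complete Ricci flow $g(t)$, $t\in[0,ST]$, with $g(0)=g_0$, such that for $t>0$
\begin{enumerate}
\item[(a)] $|\Rm(g(t))|\leq\a t^{-1}$ and $\inj(g(t))\geq\sqrt{t/\a}$;
\item[(b)] $\Vol_{g(t)}B_{g(t)}(x,\sqrt T)\geq\a^{-1}T^{n/2}$ for all $x\in M$;
\item[(c)] $\IC(g(t))\leq\a\,(t^{-1}\kappa_{t,\mathrm{IC1}}+T^{-1})$;
\item[(d)] $g(t)\leq\exp\big(\a(\kappa_{t,\mathrm{IC1}}+t/T)\big)\,g(s)$ for $0\leq s\leq t$.
\end{enumerate}
Here $\kappa_{t,\mathrm{IC1}}$ refers to $g_0$.
\end{thm}

\begin{rem}
Assume a Kato bound on $\IC$, a diameter bound and a lower volume bound for one ball. Lemmas \ref{lma:gauge} and \ref{lma:BG} below then bound the volume ratios of all small balls from below, so Theorem \ref{thm:main} applies once $T$ is decreased. Thus \cite[Theorem 1.1]{Lee} holds for every $f$ with $f(t)\to0$.
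\end{rem}

One would like $\e$ to depend on $n$ alone, as it does in the Li--Yau theory. This is false for $n\geq4$.

\begin{thm}\label{thm:counter}
For $n\geq4$ and any $\e>0$, there is a complete metric on $\R^n$ with bounded curvature, Euclidean volume growth and $\kappa_{\infty,\mathrm{IC1}}\leq\e$ whose Ricci flow becomes singular in finite time. In particular, $\e$ in Theorem \ref{thm:main} cannot be chosen independently of $v$.
\end{thm}

In dimension three there is a universal threshold, provided that we flow a conformal metric on $M\times\R$.

\begin{thm}\label{thm:3d}
For $\kappa<2$ and $v>0$ there are $S,\a>0$, depending only on $\kappa$ and $v$, with the following property. Let $(M^3,g_0)$ be complete, with $\kappa_T\leq\kappa$ and $\Vol_{g_0}B_{g_0}(x,\sqrt T)\geq vT^{3/2}$ for all $x$. Then there are a smooth function $1\leq u\leq\a$ on $M$ and a complete Ricci flow
$$g(t)=h(t)+e^{2\phi(t)}dz^2\quad\text{on }M\times\R,\quad t\in[0,ST],\qquad g(0)=u^2(g_0+dz^2),$$
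with $|\phi|\leq\a$ and isotropic curvature at least $-\a/T$. For $t>0$, both $g(t)$ and $h(t)$ satisfy $|\Rm|\leq\a t^{-1}$ and $\inj\geq\sqrt{t/\a}$.
\end{thm}

As an application we obtain the topological regularity of limit spaces. In \cite{Lee} this was proved for compact limits under a strong Kato bound.

\begin{cor}\label{cor:limit}
Let $(X,d,p)$ be a pointed Gromov--Hausdorff limit of complete manifolds $(M_i^n,g_i,p_i)$ with $\Vol_{g_i}B_{g_i}(p_i,\sqrt T)\geq vT^{n/2}$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\kappa_{t,\mathrm{IC1}}(g_i)\leq f(t)$ for all $i$ and $t\leq T$, where $f(t)\to0$ as $t\to0$;
\item[(ii)] each $g_i$ satisfies the hypotheses of Theorem \ref{thm:main};
\item[(iii)] $n=3$ and $\sup_i\kappa_T(g_i)<2$.
\end{enumerate}
Then $X$ is a topological $n$-manifold with bi-H\"older charts. If $X$ is compact, it is homeomorphic to $M_i$ for all large $i$.
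\end{cor}

Both (iii) and Theorem \ref{thm:3d} fail if we only assume $\kappa_T\leq2$; see Proposition \ref{prop:sharp}.

\begin{cor}\label{cor:Rn}
Let $(M^n,g)$ be complete with $\Vol_gB_g(x,r)\geq vr^n$ for all $x$ and $r$. If $\kappa_{\infty,\mathrm{IC1}}\leq\e(n,v)$, or if $n=3$ and $\kappa_\infty<2$, then $M$ is diffeomorphic to $\R^n$.
\end{cor}

For $n=3$, Carron \cite{Car26} recently reached this conclusion under different hypotheses: a Sobolev inequality, $\Ric_-\in L^{3/2}$, and $-\Delta-\lambda\Ric_-\geq0$ for some $\lambda>2$ (or for some $\lambda>1$, if $\Ric\in L^{3/2}$). Closed three-manifolds with $-2\Delta+\Ric_{\min}\geq0$ were classified by Bour and Carron \cite{BC}.

Two questions are not settled here. For $n=3$, we do not know whether the Ricci flow of $g_0$ itself has a uniform lifespan under a Dynkin bound independent of $v$. For $n\geq4$, we do not know whether such a bound forces limits to be manifolds.

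The proof of Theorem \ref{thm:main} rests on Proposition \ref{prop:MP}. In \cite{Lee}, the quadratic term in the evolution of $\IC$ is handled by integrating a spatial supremum in time, which requires an integral condition on $f$. We instead take the supremum after integrating in time, and the result is bounded by the Dynkin constant. For Theorem \ref{thm:3d}, we use that the isotropic curvature of a four-manifold transforms conformally like a scalar curvature, a known fact exploited for instance in \cite{CZ2}. The lowest isotropic curvature of $u^2(g_0+dz^2)$ is $u^{-3}(-2\Delta+\Ric_{\min})u$, so the Dynkin bound becomes a pointwise bound that the flow preserves. Up to diffeomorphisms and normalization, the flow of $(h,\phi)$ is that of List \cite{List}. Although no Ricci lower bound is available along it, distances are controlled by the monotonicity formula \eqref{eq:mono}. The passage from local estimates to existence follows the scheme of Hochard \cite{Hoc} and Simon--Topping \cite{ST2}.

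\section{The Dynkin bound and its implications}

Manifolds are connected and without boundary, $n\geq3$, and $\Delta=\mathrm{div}\,\nabla$. The first lemma is a form of \cite[Section 3]{CMT2}.

\begin{lma}\label{lma:gauge}
Let $(M,g)$ be complete with $\kappa_T\leq\kappa<\gamma$. There are $B=B(\kappa,\gamma)$ and a smooth function $u$ such that
$$1\leq u\leq B,\qquad \Delta u\leq\frac BT u,\qquad \Ric\geq\Big(\gamma\frac{\Delta u}u-\frac BT\Big)g.$$
\end{lma}
\begin{proof}
Scale so that $T=1$. Choose a smooth $V$ with $\Ric_-\leq\gamma V\leq\Ric_-+(\gamma-\kappa)/2$. Then $\kappa_1(V)\leq q:=(\kappa+\gamma)/(2\gamma)<1$. The positive operator $Gf=\int_0^\infty e^{-\lambda t}e^{t\Delta}(Vf)\,dt$ has norm at most $q/(1-e^{-\lambda})$ on $L^\infty$, which is less than $1$ for large $\lambda$. So $u=\sum_{k\geq0}G^k1$ is bounded, at least $1$, and solves $(\lambda-\Delta)u=\lambda+Vu$. It is therefore smooth, and $\Delta u\leq(\lambda-V)u$.
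\end{proof}

Next we prove a volume comparison with the exact exponent $n$. The use of geodesics of a conformal metric goes back to Shen and Ye \cite{SY}. Closely related comparisons are due to Wylie and Yeroshkin \cite{WY} and to Hong and Wang \cite{HW}, and the range of $\gamma$ is that of Antonelli and Xu \cite{AX}.

\begin{lma}\label{lma:BG}
Let $(M^n,g)$ be complete, $0<\gamma\leq\frac{n-1}{n-2}$ and $K\geq0$. Suppose that a smooth function $1\leq u\leq B$ satisfies $\Ric\geq(\gamma u^{-1}\Delta u-K)g$. Then for $0<r\leq R$,
$$R^{-n}\Vol\,B(x,R)\leq C\,r^{-n}\Vol\,B(x,r),$$
where $C$ depends only on $n$, $B$ and an upper bound for $KR^2$. In particular $\Vol\,B(x,R)\leq C\omega_nR^n$.
\end{lma}
\begin{proof}
Put $f=\gamma\log u$, $\lambda=e^{-f}$ and $\tilde g=e^{2f}g$. The hypothesis gives $\Delta f-\Ric(\nu,\nu)\leq K-|\nabla f|^2/\gamma$ for unit $\nu$. Follow a $\tilde g$-geodesic from $x$, with $\tilde g$-arclength $\sigma$, up to its cut point. The $\tilde g$-spheres move with $g$-normal speed $\lambda$. Let $\nu,\mathrm{II},\mathsf H,J$ be their unit normal, second fundamental form, mean curvature and area element with respect to $g$, and let $p=\nu(\log\lambda)$. The variation formulas give
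\begin{align*}
\p_\sigma \mathsf H&=-\Delta\lambda+\nabla^2\lambda(\nu,\nu)+\lambda p\mathsf H-\lambda(|\mathrm{II}|^2+\Ric(\nu,\nu)),\\
\p_\sigma p&=\nabla^2\lambda(\nu,\nu)-|\nabla\lambda|^2/\lambda.
\end{align*}
So $Q=\mathsf H-p$ satisfies, with $a=\frac{n-3}{n-1}$,
$$\lambda^{-1}\p_\sigma Q\leq K-\frac{p^2}\gamma+p\mathsf H-\frac{\mathsf H^2}{n-1}\leq K+apQ-\frac{Q^2}{n-1},$$
where the last step uses $\gamma^{-1}\geq\frac{n-2}{n-1}$. Also $\p_\sigma\log\lambda=\lambda p$ and $\p_\sigma\log(J/\lambda)=\lambda Q$. In the parameter $ds=\lambda^{1+a}d\sigma$, the function $Y=(J/\lambda)^{1/(n-1)}$ therefore satisfies
$$Y_{ss}\leq\frac{K\lambda^{-2a}}{n-1}Y\leq k^2Y,\qquad k^2=C(n,B)K.$$
Since $Y(0)=0$, the ratio $Y/\sinh(ks)$ is non-increasing (read $Y/s$ if $K=0$). As $s$ and $\sigma$ are comparable, $J(\sigma R/r)\leq C(R/r)^{n-1}J(\sigma)$ for $\sigma\leq r$, where $J=0$ beyond the cut point. Integrating $\lambda J$ over $\sigma$ and over all directions proves the claim for the $g$-volumes of $\tilde g$-balls. This suffices, because $g\leq\tilde g\leq B^4g$.
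\end{proof}

\begin{lma}\label{lma:riesz}
Let $(M^n,g)$ be complete with $\kappa_T\leq\frac1{4(n-2)}$. For $V\geq0$, $x\in M$ and $t\leq T$,
$$\int_{B(x,\sqrt t)}V(y)\,d(x,y)^{2-n}\,d\vol(y)\leq C_n\kappa_t(V).$$
\end{lma}
\begin{proof}
By \cite[Theorem A]{CMT2}, $(M,e^{2f}g,e^{2f}\vol_g)$ is $\mathrm{RCD}(-K/T,N)$ for some function $0\leq f\leq C$, where $K,N,C$ depend only on $n$. Hence $g$ satisfies volume doubling and the Poincar\'e inequality up to scale $\sqrt T$. By \cite[Chapter 5]{SC2}, this gives $H(x,y,s)\geq C_n^{-1}e^{-C_nd^2/s}/\Vol\,B(x,\sqrt s)$ for $s\leq T$, where $d=d(x,y)$. Lemmas \ref{lma:gauge} and \ref{lma:BG} with $\gamma=1$ give $\Vol\,B(x,\sqrt s)\leq C_ns^{n/2}$. Thus $\int_{d^2/2}^{d^2}H(x,y,s)\,ds\geq C_n^{-1}d^{2-n}$ when $d^2\leq t$.
\end{proof}

\section{Ricci flow and local estimates}

We treat two kinds of Ricci flows $g(t)$ together. In both, $(M^n,h_0)$ is complete, the flow lives over an open set $N\subset M$ and is smooth up to $t=0$, and $h(0)=h_0|_N$.

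\smallskip
\noindent\emph{Case A.} Here $g(t)=h(t)$ is a flow on $N$. We put $m=n$, $\phi=0$ and $\ell=\IC$.

\smallskip
\noindent\emph{Case B.} Here $n=3$, $m=4$, and $g(t)=h(t)+e^{2\phi(t)}dz^2$ is a flow on $N\times\R$, with $\phi(0)=\phi_0$ defined on all of $M$. We let $\ell$ be the negative part of the minimum of the isotropic curvatures $R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}$. A set $U\subset N$ also stands for $U\times\R$, and functions on $N$ are regarded as functions on $N\times\R$.

\smallskip
We write $d_t$ and $B_t$ for the distance and balls of $h(t)$, with $d_0$ the distance of $(M,h_0)$. The scalar curvature of $g(t)$ is $\mathcal R$. In Case B the slices $\{z=\mathrm{const}\}$ are totally geodesic, so curvature and injectivity radius bounds for $g$ pass to $h$. With derivatives taken for $h$ unless indicated otherwise, the flow reads
\begin{equation}\label{eq:warp}
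\p_th=-2\Ric_h+2\nabla^2\phi+2\,d\phi\otimes d\phi,\qquad \p_t\phi=\Delta_h\phi+|\nabla\phi|^2=\Delta_g\phi.
\end{equation}
Since $\nabla_g^2\phi$ takes the value $|\nabla\phi|^2$ on the unit vertical vector, Bochner's formula gives
\begin{equation}\label{eq:boch}
(\p_t-\Delta_g)|\nabla\phi|^2=-2|\nabla_g^2\phi|^2\leq-2|\nabla\phi|^4.
\end{equation}

\begin{lma}\label{lma:P}
In Case B, the minimal isotropic curvature is the lowest eigenvalue, relative to $h$, of
$$P=\Ric_h+\nabla^2\phi+d\phi\otimes d\phi-(\Delta_h\phi+|\nabla\phi|^2)h.$$
With $\bar g=e^{-2\phi}h$ and $Z=-2\nabla\phi$, we have
\begin{align}
P&=\Ric_{\bar g}-2e^{-\phi}(\Delta_{\bar g}e^\phi)\,\bar g,\label{eq:conf}\\
(\p_t+\mathcal L_Z)(e^{2\phi}h)&=e^{2\phi}\big(-2P+4\,d\phi\otimes d\phi-4|\nabla\phi|^2h\big)\leq2\ell\,e^{2\phi}h.\label{eq:mono}
\end{align}
\end{lma}
\begin{proof}
The isotropic curvature of a frame depends only on the plane spanned by $e_1+ie_2$ and $e_3+ie_4$. The stabilizer $U(2)$ of this plane is transitive on unit vectors, so we may take $e_4$ vertical. Then $R_{1234}=0$ by the symmetry $z\mapsto-z$, and $R_{i4i4}=-(\nabla^2\phi+d\phi\otimes d\phi)_{ii}$ for $i\leq3$. So the isotropic curvature equals $P(e_3,e_3)$.

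To get \eqref{eq:conf}, substitute the conformal change formulas
\begin{align*}
\Ric_h&=\Ric_{\bar g}-\bar\nabla^2\phi+d\phi\otimes d\phi-(\Delta_{\bar g}\phi+|d\phi|_{\bar g}^2)\bar g,\\
\nabla^2\phi&=\bar\nabla^2\phi-2\,d\phi\otimes d\phi+|d\phi|^2_{\bar g}\,\bar g.
\end{align*}
Finally, \eqref{eq:warp} gives $(\p_t+\mathcal L_Z)h=-2\Ric_h-2\nabla^2\phi+2\,d\phi\otimes d\phi$ and $(\p_t+Z)\phi=\Delta_h\phi-|\nabla\phi|^2$. These combine to \eqref{eq:mono}.
\end{proof}

\begin{lma}\label{lma:ell}
In both cases $\ell$ is locally Lipschitz and, for some $c=c(m)$,
\begin{equation}\label{eq:ell}
\ell\leq c|\Rm|,\qquad\mathcal R\geq-c\ell,\qquad(\p_t-\Delta_g)\ell\leq\mathcal R\ell+c\ell^2,
\end{equation}
the last in the sense of distributions.
\end{lma}
\begin{proof}
The first two inequalities are algebraic. In Case A, the third holds in the barrier sense by \cite[Proposition 2.2]{BCW}; see \cite[Section 3]{Lee} for $n=3$. In Case B, let $a_1\leq a_2\leq a_3$ be the eigenvalues of one of the two diagonal blocks of the curvature operator on $\Lambda^+\oplus\Lambda^-$, normalized as in \cite{Ham97} so that $a_1+a_2+a_3=\mathcal R/2$. The minimal isotropic curvature is the smaller of the two values of $a_1+a_2$. Hamilton's equations \cite{Ham97} give $(\p_t-\Delta)(a_1+a_2)\geq2a_3(a_1+a_2)$ in the barrier sense. Where $\ell=-(a_1+a_2)>0$ we have $2a_3=\mathcal R+2\ell$, which is the required inequality.

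Locally, $\ell$ is the maximum of a $C^2$-bounded family of smooth functions, so it is semiconvex. The barrier inequality thus holds pointwise almost everywhere, and the singular part of $\Delta\ell$ is non-negative. This gives the distributional inequality.
\end{proof}

\begin{defn}
A flow is \emph{$\b$-regular at $(x,t)$}, where $\b\geq1$ and $t>0$, if $|\Rm(x,t)|\leq\b/t$ and the exponential map of $g(t)$ at $x$ is defined and is a diffeomorphism on the ball of radius $\sqrt{t/\b}$. It is \emph{$\b$-regular on $U$} if this holds for all $x\in U$ and all positive times of the flow.
\end{defn}

In this section and the next, $C$ and $L$ denote large constants depending only on $m$, $\b$ and a constant $A$ introduced below. If the flow is $\b$-regular on $U\Subset N$, the shrinking balls lemma \cite[Corollary 3.3]{ST1} states that
\begin{equation}\label{eq:shrink}
B_t(x,\rho-C\sqrt t)\subset B_0(x,\rho)\qquad\text{whenever }B_0(x,\rho)\subset U.
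\end{equation}

\begin{lma}\label{lma:smooth}
Let the flow be $\b$-regular on $U\Subset N$, and let $f$ be $1$-Lipschitz for the initial metric. On the set of $(y,s)$ with $s>0$ and $B_0(y,L\sqrt s)\subset U$ there is a smooth function $\tilde f$ with
$$|\tilde f-f|\leq C\sqrt s,\qquad|\nabla\tilde f|\leq C,\qquad|\nabla_g^2\tilde f|+|\p_s\tilde f|\leq C/\sqrt s.$$
In Case B, if $f$ is independent of $z$, then so is $\tilde f$.
\end{lma}
\begin{proof}
Let $\chi$ be a cutoff equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. Let $\tilde f(y,s)$ be the average of $f$ against the measure $k\,d\vol_{g(s)}$, where $k=\chi(\b\, d_{g(s)}(y,\cdot)^2/s)$. By regularity and Hessian comparison, $k$ is smooth, $|\nabla k|\leq C/\sqrt s$, and $|\nabla^2k|+|\p_sk|+|\mathcal R|\leq C/s$ on its support. Its integral and the volume of its support are comparable to $s^{m/2}$. By \eqref{eq:shrink}, $f$ oscillates by at most $C\sqrt s$ on the support. Now subtract a constant from $f$ and differentiate.
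\end{proof}

The next proposition is the main estimate. Its localization by the weight $\delta^{-2}$ is borrowed from \cite{Hoc,LT,Lee}. In it, balls and the distance $d$ are those of the $m$-dimensional initial metric, $dy$ is its volume measure, and $\ell_0=\ell(\cdot,0)$.

\begin{prop}\label{prop:MP}
For $A,\b\geq1$ there is $\Lambda=\Lambda(m,A,\b)$ with the following property. Let the flow be $\b$-regular on a relatively compact ball $U=B(p,r)$ of its domain. Suppose that for all $x\in U$ and $\rho>0$,
$$\Vol(B(x,\rho)\cap U)\leq A\rho^m,\qquad\int_U\ell_0(y)\,d(x,y)^{2-m}\,dy\leq\e\leq\Lambda^{-2}.$$
Put $\delta(x)=r-d(p,x)$ and $w(x,t)=t^{-m/2}\int_Ue^{-d(x,y)/\sqrt t}\ell_0(y)\,dy$. Then on $U$, for $t>0$,
$$\ell(x,t)\leq\Lambda\big(w(x,t)+\delta(x)^{-2}\big).$$
\end{prop}
\begin{proof}
The constants $C$ below do not depend on $\Lambda$. For $y,y'\in U$ and $a,s>0$, the hypotheses give
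\begin{equation}\label{eq:w1}
s\,w(y,s)+\int_0^\infty w(y,s')\,ds'\leq C\e,\qquad\int_Ue^{-d(y,y')/a}\,dy'\leq Ca^m,
\end{equation}
and the triangle inequality gives
\begin{equation}\label{eq:w2}
w(y,s)\leq4^mw(y,16s)\leq4^me^{d(y,y')/(4\sqrt s)}\,w(y',16s).
\end{equation}

\emph{Step 1.} Fix $x\in U$ and $t>0$, and let $E=e^{-2d(x,\cdot)/\sqrt t}$. We claim that
\begin{equation}\label{eq:quad}
\int_0^t\int_UE(y)\,w(y,s)^2\,dy\,ds\leq C\e\,t^{m/2}w(x,t).
\end{equation}
Expanding one factor of $w$, it suffices to show that for each $y'\in U$,
$$\int_0^t\int_Us^{-m/2}e^{-d(y,y')/\sqrt s}E(y)\,w(y,s)\,dy\,ds\leq C\e\,e^{-d(x,y')/\sqrt t}.$$
For $s\geq t/4$ we have $w\leq C\e/t$ and $e^{-d(y,y')/\sqrt s}E(y)\leq e^{-d(x,y')/\sqrt t}e^{-d(x,y)/\sqrt t}$, so \eqref{eq:w1} bounds this part. For $s\leq t/4$ we have $E(y)\leq e^{-d(x,y')/\sqrt t}e^{d(y,y')/(2\sqrt s)}$. By \eqref{eq:w2}, the integrand is then at most
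$$4^me^{-d(x,y')/\sqrt t}\,s^{-m/2}e^{-d(y,y')/(4\sqrt s)}\,w(y',16s).$$
Integrating first in $y$ and then in $s$, and using \eqref{eq:w1}, proves the claim.

\emph{Step 2.} The function $\ell$ is bounded on $U$, and $w(\cdot,t)\to\ell_0\int_{\R^m}e^{-|y|}dy\geq\ell_0$ locally uniformly as $t\to0$. So for $\Lambda\geq2$, the desired inequality holds strictly near $\p U$ and for small $t$. If it fails, there is a first time $t>0$ at which equality holds at some $x\in U$. Write $\delta=\delta(x)$. Since $\ell\leq c\b/t$,
\begin{equation}\label{eq:tdelta}
\Lambda t\leq c\b\,\delta^2.
\end{equation}
By taking $\Lambda$ large we may thus assume that $\delta/\sqrt t$ is as large as we wish.

Let $D=B(x,\delta/2)$ and $q=4\Lambda\delta^{-2}$, so that $qt\leq C$. On $D\times(0,t]$ we have $\ell\leq\Lambda w+q$, and hence
$$\ell^2\leq2q\ell+4\Lambda^2w^2,\qquad\int_0^t\ell(y,s)\,ds\leq C.$$
Since $\mathcal R\geq-c\ell$, the second inequality gives $d\vol_{g(s)}\leq C\,dy$ on $D$. For $y\in D$ and $\sqrt s\leq\delta/2$ we have $1\leq e^{1/2}e^{-d(x,y')/\delta}e^{d(y,y')/(2\sqrt s)}$ for every $y'$. Therefore $\int_Dw(y,s)\,dy\leq C\delta^mw(x,\delta^2)\leq C\e\delta^{m-2}$, and
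$$\int_D\ell\,d\vol_{g(s)}\leq C\Lambda\delta^{m-2}.$$

\emph{Step 3.} Let $\tilde f$ be given by Lemma \ref{lma:smooth} for $f=d(x,\cdot)$. Put $\psi=e^{-2\tilde f/\sqrt t}\chi(\tilde f/\delta)$, where $\chi$ is a cutoff equal to $1$ on $(-\infty,\frac15]$ and to $0$ on $[\frac13,\infty)$. Then $\psi$ is supported in $D$, $\psi\leq CE$, and for $s\leq t$
$$|(\p_s+\Delta)\psi|\leq\frac C{\sqrt{st}}\big(\psi+e^{-\delta/(3\sqrt t)}1_D\big).$$
By \eqref{eq:ell}, $I(s)=\int\ell\psi\,d\vol_{g(s)}$ satisfies
$$I'\leq C\Big(\frac1{\sqrt{st}}+q\Big)I+C\Lambda^2\int_UEw^2\,dy+\frac{C\Lambda\delta^{m-2}}{\sqrt{st}}\,e^{-\delta/(3\sqrt t)},$$
and $I(0^+)\leq t^{m/2}w(x,t)$. By \eqref{eq:tdelta},
$$\Lambda\delta^{m-2}e^{-\delta/(3\sqrt t)}\leq C\Lambda t^{m/2+1}\delta^{-4}\leq Ct^{m/2}\delta^{-2}.$$
Gronwall's inequality, \eqref{eq:quad} and $\Lambda^2\e\leq1$ now yield $I(s)\leq Ct^{m/2}(w(x,t)+\delta^{-2})$ for $s\leq t$.

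On $B_{g(t)}(x,\sqrt{t/\b})\times[t/2,t]$ the geometry is bounded at scale $\sqrt t$, $(\p_s-\Delta)\ell\leq C\ell/t$, and $\psi\geq1/C$ by \eqref{eq:shrink}. The parabolic mean value inequality gives
$$\ell(x,t)\leq Ct^{-m/2}\sup_{s\leq t}I(s)\leq C\big(w(x,t)+\delta^{-2}\big).$$
This is a contradiction once $\Lambda>C$.
\end{proof}

\section{Volume non-collapsing along the flow}

\begin{defn}
The ball $B_0(p,r)$ is \emph{$(A,\e)$-admissible} if, for all $x\in B_0(p,r)$ and $0<\rho\leq2r$, we have $A^{-1}\rho^n\leq\Vol_{h_0}B_0(x,\rho)\leq A\rho^n$ and
\begin{itemize}
\item in Case A, $\int_{B_0(p,r)}\ell_0\,d_0(x,\cdot)^{2-n}\,d\vol_{h_0}\leq\e$;
\item in Case B, $\ell_0(x)\leq\e r^{-2}$, $\sup_M|\phi_0|\leq A$, and $\int_{B_0(x,\rho)}|\nabla\phi_0|^2\,d\vol_{h_0}\leq A\rho$.
\end{itemize}
\end{defn}

This notion is scale invariant and passes to smaller balls inside $B_0(p,r)$. Our standing assumption in this section is:
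\begin{enumerate}
\item[(S)] $B_0(p,r)\Subset N$ is $(A,\e)$-admissible, the flow is defined for $t\in[0,\tau]$ and is $\b$-regular on this ball, $\e\leq L^{-1}$, and $r\geq L\sqrt\tau$.
\end{enumerate}
The constants $A_1,A_2,v_1,v_2,\a$ will depend only on $n$ and $A$. It is essential that they do \emph{not} depend on $\b$.

Proposition \ref{prop:MP} and \eqref{eq:w1} show that on $B_0(p,r/2)$,
\begin{equation}\label{eq:small}
\ell\leq C(\e/t+r^{-2}),\qquad\int_0^t\ell\,ds\leq C(\e+t/r^2).
\end{equation}
In Case B we apply the proposition on the four-dimensional ball about $(p,0)$. Its hypotheses hold with $C$ and $C\e$ in place of $A$ and $\e$, and $w\leq C\e r^{-2}$. So in Case B we even have $\ell\leq Cr^{-2}$.

\begin{prop}\label{prop:dist}
Under {\rm(S)}, the following hold for $t\in(0,\tau]$.
\begin{enumerate}
\item[(a)] $|\phi|\leq A+3$ and $|\nabla\phi|\leq C/\sqrt t$ on $B_0(p,r/2)$.
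\item[(b)] The flow $\Psi_t$ of $Z=-2\nabla\phi$ is defined on $B_0(p,r/4)$, its image contains $B_0(p,r/8)$, and
$$d_0(\Psi_t(x),x)\leq C\sqrt t,\qquad\Psi_t^*h(t)\leq A_1h_0,\qquad\big|\p_t\Psi_t^*h(t)\big|_{\Psi_t^*h(t)}\leq C/t.$$
\item[(c)] $\int_{B_t(p,\sigma)}|\nabla\phi|^2\,d\vol_{h(t)}\leq C\sigma$ for $C\sqrt\tau\leq\sigma\leq r/100$.
\end{enumerate}
\end{prop}
\begin{proof}
In Case A, $\Psi_t$ is the identity, and (b) follows from $\p_th\leq2(n-1)\ell h$ and \eqref{eq:small} with $A_1=2$. So consider Case B.

(a) Along a unit speed geodesic of $h(t)$, the curvature bound gives $|\phi''+\phi'^2|\leq C/t$. Geodesics through a point of $\overline{B_0(p,7r/8)}$ extend for length $\sqrt{t/\b}$ in both directions inside $B_0(p,r)$. Riccati comparison gives $|\nabla\phi|\leq C/\sqrt t$ at such points, and then $|\nabla^2\phi|\leq C/t$.

Let $\tilde f$ be the smoothing of $f=d_0(p,\cdot)$, and put $\xi=\tilde f+C_1\sqrt t$ and $\zeta=\frac34r-\xi$. For $C_1$ large, on $\overline{B_0(p,7r/8)}$ we have
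$$\p_t\xi\geq0,\qquad(\p_t-\Delta_g)\zeta+|\nabla\zeta||\nabla\phi|<0,$$
and $\zeta<0$ on the boundary of this ball. Suppose that $\pm\phi+\log(\zeta/r)$ attains its maximum over $\{\zeta>0\}$ at a positive time. There $|\nabla\zeta|/\zeta=|\nabla\phi|$, so
$$0\leq(\p_t-\Delta_g)\big(\pm\phi+\log\zeta\big)=\zeta^{-1}\big((\p_t-\Delta_g)\zeta+|\nabla\zeta||\nabla\phi|\big)<0,$$
which is absurd. Hence $\pm\phi+\log(\zeta/r)\leq A$. Since $\zeta\geq r/8$ on $B_0(p,r/2)$, (a) follows.

(b) Along a trajectory of $Z$ in $B_0(p,r/2)$, the smoothing of any function $d_0(x,\cdot)$ has time derivative at most $C/\sqrt t$ in absolute value. So trajectories move by at most $C\sqrt t$ for $d_0$, both forwards and backwards in time. This gives the statements on domain, image and displacement. By \eqref{eq:mono} and \eqref{eq:small}, $\Psi_t^*(e^{2\phi}h)\leq2e^{2\phi_0}h_0$, so we can take $A_1=2e^{4A+6}$. The last bound follows from the bounds on $\Rm$, $\nabla\phi$ and $\nabla^2\phi$.

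(c) Integrate with respect to $d\mathfrak m=e^\phi d\vol_{h(t)}$. The operator $\Delta_g$ is symmetric for this measure, and $\p_t\,d\mathfrak m=-\mathcal R\,d\mathfrak m\leq Cr^{-2}d\mathfrak m$. Let $\chi$ be a non-increasing cutoff equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$, and let $\eta_j=\chi(\xi/(j\sigma))$ for $j=1,2$. Then $\p_t\eta_j\leq0$, $|\nabla\eta_j|\leq C/\sigma$, and both functions are supported in $B_0(p,7\sigma)$. Moreover $\eta_1=1$ on $B_t(p,\sigma)$, and $\eta_2=1$ on the support of $\eta_1$. Using $(\p_t-\Delta_g)\phi^2=-2|\nabla\phi|^2$ and \eqref{eq:boch}, and integrating by parts, we get
\begin{align*}
\frac d{dt}\int\eta_2^2\phi^2&\leq-\int\eta_2^2|\nabla\phi|^2+\int\big(4|\nabla\eta_2|^2+Cr^{-2}\eta_2^2\big)\phi^2,\\
\frac d{dt}\int\eta_1^2|\nabla\phi|^2&\leq\int\big(2|\nabla\eta_1|^2+Cr^{-2}\eta_1^2\big)|\nabla\phi|^2\leq C\sigma^{-2}\int\eta_2^2|\nabla\phi|^2.
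\end{align*}
The first line and (a) give $\int_0^\tau\int\eta_2^2|\nabla\phi|^2\leq C\sigma^3$. The second line and admissibility then give (c).
\end{proof}

The next lemma is in the spirit of the covering argument of \cite[Section 11]{ST1}.

\begin{lma}\label{lma:CC}
Let $(X^n,h)$ be complete with $\Ric\geq0$. Suppose that for some $\rho_0$, a Borel measure $\mu$ satisfies
\begin{equation}\label{eq:mu}
A_2^{-1}\rho^n\leq\mu(B(y,\rho))\leq A_2\rho^n\qquad\text{for all }y\in X,\ \rho>\rho_0.
\end{equation}
Then $\Vol\,B(y,\rho)\geq v_1\rho^n$ for all $y$ and $\rho$, where $v_1>0$ depends only on $n$ and $A_2$.
\end{lma}
\begin{proof}
Otherwise, by the Bishop--Gromov inequality, there are such spaces with asymptotic volume ratio tending to $0$. Rescale them so that $\rho_0\to0$ and $\Vol\,B(y_j,1)\to0$. A pointed Gromov--Hausdorff limit carries a non-zero measure with $\mu(B(y,\rho))\leq A_2\rho^n$ for all $y$ and $\rho$, so its Hausdorff dimension is at least $n$. But a collapsed Ricci limit space has dimension at most $n-1$, by \cite[Theorem 3.1]{CC}.
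\end{proof}

\begin{prop}\label{prop:improve}
There is $\a=\a(n,A)$ such that for every $\b$, if $L=L(n,A,\b)$ is large enough, then {\rm(S)} implies that the flow is $\a$-regular at $(p,\tau)$.
\end{prop}
\begin{proof}
Fix $\b$, and consider any sequence of flows satisfying (S) with $L_i\to\infty$. Rescale so that $\tau_i=1$; then $r_i\to\infty$ and $\e_i\to0$. It suffices to show that a subsequence is $\a$-regular at $(p_i,1)$, with $\a$ depending only on $n$ and $A$.

\emph{Step 1: the limit.} By \eqref{eq:shrink}, Shi's estimates \cite{Shi}, Proposition \ref{prop:dist}(a) and Hamilton's compactness theorem \cite{Ham95}, a subsequence converges smoothly to a complete pointed flow $(X,h(t),\phi(t),p)$, $t\in(0,1]$, of the same type. It has bounded geometry at each time, $|\phi|\leq A+3$, and $|\nabla\phi|^2\leq C/t$. By \eqref{eq:small}, it has $\ell\equiv0$.

Fix $t$. On the approximating flows, consider the measures $\mu_i=(\Psi_t)_*\vol_{h_0}$. Let $y=\Psi_t(y')\in B_0(p_i,r_i/16)$ and $C\leq\rho\leq r_i/C$. By Proposition \ref{prop:dist}(b) and \eqref{eq:shrink},
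$$B_0(y',\rho/\sqrt{A_1})\subset\Psi_t^{-1}(B_t(y,\rho))\subset B_0(y,2\rho).$$
So a weak limit $\mu$ of the $\mu_i$ satisfies \eqref{eq:mu} on $(X,h(t))$, with $A_2=A_2(n,A)$ and some $\rho_0$ that may depend on $\b$.

\emph{Step 2: volume growth.} We claim that all balls of $(X,h(t))$ satisfy
\begin{equation}\label{eq:avr}
\Vol\,B_t(y,\rho)\geq v_2\rho^n.
\end{equation}
In Case A this is Lemma \ref{lma:CC}. In Case B, we first show that there is $\eta>0$ such that
\begin{equation}\label{eq:good}
\int_{B_t(y,1/\eta)}|\nabla\phi|^2\leq\eta\quad\Longrightarrow\quad\Vol\,B_t(y,\rho_0)\geq\tfrac12v_1\rho_0^3.
\end{equation}
If not, take counterexamples $y_j$ with $\eta_j\to0$ and pass to a smooth limit of $(X,h(t),\phi(t),\mu,y_j)$. In this limit $\phi$ is constant, so $\Ric=P\geq0$ by Lemma \ref{lma:P}. Since \eqref{eq:mu} persists, Lemma \ref{lma:CC} gives a contradiction.

For large $\sigma$, take a maximal $2\rho_0$-separated subset of $B_t(p,\sigma)$. By \eqref{eq:mu} it has at least $A_2^{-2}(\sigma/3\rho_0)^3$ points, and the balls of radius $1/\eta$ about these points have overlap bounded independently of $\sigma$. By Proposition \ref{prop:dist}(c), only $O(\sigma)$ of the points violate the hypothesis of \eqref{eq:good}. Summing over the others,
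$$\liminf_{\sigma\to\infty}\sigma^{-3}\Vol\,B_t(p,\sigma)\geq\frac{v_1}{54A_2^2}.$$
By \eqref{eq:conf}, Lemma \ref{lma:BG} applies to $\bar g=e^{-2\phi}h$ with $u=e^{\phi+A+3}$, $\gamma=2$ and $K=0$. This proves \eqref{eq:avr}.

\emph{Step 3: curvature.} By \eqref{eq:boch} and the maximum principle, $|\nabla\phi|^2\leq1/(2t)$ on the limit. So on $[\frac12,1]$ it is a complete flow of bounded curvature with $\ell=0$, $|\phi|\leq A+3$, $|\nabla\phi|\leq1$ and \eqref{eq:avr}. We claim that all such flows satisfy $|\Rm(\cdot,1)|\leq\a_0(n,A)$.

Otherwise there is a sequence of them with $\sup\,(t-\frac12)|\Rm|\to\infty$. Rescale at points where half of this supremum is attained. By \eqref{eq:avr} and \cite{CGT}, we can pass to a limit, which is a complete non-flat ancient flow of bounded curvature. Its function $\phi$ is constant, because the rescaled gradients tend to $0$. So in both cases $h(t)$ is itself a non-flat ancient Ricci flow with bounded curvature in $\mathrm{C}_{\mathrm{PIC1}}$ and with Euclidean volume growth. No such flow exists, by \cite[Lemma 4.2]{BCW}; for $n=3$, use the Hamilton--Ivey estimate and \cite[11.4]{Per}.

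Thus, for large $i$, the curvature and volume of the unit ball about $p_i$ at time $1$ are controlled in terms of $n$ and $A$. The injectivity radius estimate of \cite{CGT} finishes the proof.
\end{proof}

\section{Ricci flow smoothing on complete manifolds}

\begin{prop}\label{prop:exist}
For each $n$ and $A$ there are $\e,S,\a>0$ with the following property, in either Case A or Case B. If $B_0(x,r)$ is $(A,\e)$-admissible for all $x\in B_0(p,R+r)$, then there is a flow over a neighbourhood of $\overline{B_0(p,R)}$, defined for $t\in[0,Sr^2]$ and with the given initial data, which is $\a$-regular on $B_0(p,R)$.
\end{prop}
\begin{proof}
Take $\a$ from Proposition \ref{prop:improve}. We first prove an extension statement. There are $\b\geq\a$ and $\nu,L_1>0$, depending only on $n$ and $\a$, such that a flow on $[0,\tau]$ which is $\a$-regular on $B_0(p,R')\Subset N$ extends, over a smaller domain, to a flow on $[0,(1+\nu)\tau]$ which is $\b$-regular on $B_0(p,R'-L_1\sqrt\tau)$.

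Let $\tilde f$ be the smoothing at time $\tau$ of $f=R'-d_0(p,\cdot)$, and put $\xi=\tilde f/\sqrt\tau-C_1$. Choose $C_1$ so large that $N'=\{\xi>0\}$ is relatively compact in the domain of $\tilde f$. Fix a smooth $F\geq0$ on $(0,\infty)$ with $F(s)=-\log s$ for $s\leq\frac12$ and $F(s)=0$ for $s\geq1$. Since $\sqrt\tau|\nabla\xi|+\tau|\nabla^2\xi|\leq C$, the metric $e^{2F(\xi)}g(\tau)$ is complete over each component of $N'$ and has $|\Rm|\leq C/\tau$. By Shi's theorem \cite{Shi}, it flows for time $\nu\tau$ with $|\Rm|\leq C/\tau$. In Case B, uniqueness \cite{CZ1} shows that the solution is invariant under translations and reflections in $z$, so it has the required form.

Over $\{\xi>1\}$, this solution continues the given flow smoothly. It is uniformly equivalent to $g(\tau)$ there, so \cite{CGT} bounds its injectivity radius from below by $\sqrt\tau/C$ on $B_0(p,R'-L_1\sqrt\tau)$ for large $L_1$. By \eqref{eq:shrink}, the injectivity balls about these points at earlier times also lie in $\{\xi>1\}$. This proves the extension statement.

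Now take $L$ from Proposition \ref{prop:improve} for this $\b$, and set $\e=L^{-1}$. Make a large relatively compact domain complete by a conformal change near its boundary, and apply Shi's theorem. This gives a flow which is $\a$-regular on $B_0(p,R_0)$, $R_0=R+r$, on some short interval $[0,\tau_0]$. Define
$$\tau_{k+1}=(1+\nu)\tau_k,\qquad R_{k+1}=R_k-L_1\sqrt{\tau_k}-L\sqrt{\tau_{k+1}}.$$
Given a flow on $[0,\tau_k]$ which is $\a$-regular on $B_0(p,R_k)$, extend it, and apply Proposition \ref{prop:improve} on balls of radius $L\sqrt{\tau_{k+1}}$ at each time $t\leq\tau_{k+1}$. As long as $L\sqrt{\tau_{k+1}}\leq r$, we obtain a flow on $[0,\tau_{k+1}]$ which is $\a$-regular on $B_0(p,R_{k+1})$. Since $R_0-R_k\leq C\sqrt{\tau_k}$, we reach time $Sr^2$ with $R_k\geq R$, for some $S=S(n,A)$.
\end{proof}

If every ball of radius $r$ is admissible, we can let $R\to\infty$. By Chen's local estimate \cite[Theorem 3.1]{Chen}, a flow with $|\Rm|\leq\a/t$ has curvature bounded locally, up to $t=0$, in terms of $n$, $\a$ and the initial metric. With Shi's derivative estimates, a subsequence therefore converges smoothly on compact sets up to $t=0$, as in \cite{ST2}. The limit is $\a$-regular on all of $M$, and it is complete by \eqref{eq:shrink}. After decreasing $\e$ and $S$, it satisfies (S) on every ball of radius $r$.

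\begin{proof}[Proof of Theorem \ref{thm:main}]
Scale so that $T=1$, and assume $\e\leq\frac1{4(n-1)(n-2)}$. By Lemmas \ref{lma:gauge} and \ref{lma:BG} with $\gamma=1$, and by Lemma \ref{lma:riesz}, every ball of radius $\frac12$ is $(A,C_n\e)$-admissible in Case A, with $A=A(n,v)$. For small $\e$ we obtain a complete flow satisfying (a).

Let $k=\kappa_{t,\mathrm{IC1}}$, and apply Proposition \ref{prop:MP} at the centre of $U=B_0(x,\frac12)$. By Lemma \ref{lma:riesz}, the integral of $\ell_0$ over any ball of radius $\sqrt t$ is at most $Ckt^{n/2-1}$. The set $B_0(x,j\sqrt t)\cap U$ is covered by $Cj^n$ such balls. Hence $w(x,t)\leq Ck/t$, which gives (c). Similarly, the inequality
$$\int_0^ts^{-n/2}e^{-d/\sqrt s}\,ds\leq Cd^{2-n}e^{-d/(2\sqrt t)}$$
and Lemma \ref{lma:riesz} give $\int_0^tw(x,s)\,ds\leq Ck$. Since $\p_tg\leq2(n-1)\ell g$, (d) follows.

For (b), note that $B_t(x,\frac12)\supset B_0(x,1/C)$ by (d). For any fixed $C_1$, the latter ball contains a $C_1\sqrt t$-separated set of at least $t^{-n/2}/C$ points. If $C_1$ is large, the $g(t)$-balls of radius $\sqrt{t/\a}$ about these points are disjoint by \eqref{eq:shrink}. Each has volume at least $t^{n/2}/C$ by (a).
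\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3d}]
Scale so that $T=1$. Take $u$ from Lemma \ref{lma:gauge} with $\gamma=2$, and put $h_0=u^2g_0$ and $\phi_0=\log u$. By \eqref{eq:conf}, $\ell_0\leq B$. Lemma \ref{lma:BG} applies because $2=\frac{n-1}{n-2}$, and it gives two-sided volume bounds for balls of radius at most $1$. Testing $\Delta\phi_0+|\nabla\phi_0|^2\leq B$ with $\eta^2$ gives, for the metric $g_0$,
$$\int\eta^2|\nabla\phi_0|^2\leq4\int|\nabla\eta|^2+2B\int\eta^2.$$
So all balls of radius $r\leq\frac12$ are $(A,Br^2)$-admissible in Case B, with $A=A(\kappa,v)$. Fix $r$ so small that Proposition \ref{prop:exist} applies. The bounds on $\phi$ and $\ell$ follow from Proposition \ref{prop:dist}(a) and the remark after \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
Let $x_i\to x\in X$. We use Case A for (i) and (ii). We use Case B for (iii), where $h_0$ is uniformly equivalent to $g_i$. By Lemmas \ref{lma:gauge} and \ref{lma:BG}, the volume ratios of small balls near $x_i$ have two-sided bounds independent of $i$. As in the two proofs above, there is then $r>0$, independent of $i$, such that Proposition \ref{prop:exist} applies at $x_i$ with $R=r$. In case (i), we first fix $A$ and then choose $r$ so that $f(4r^2)$ is small enough.

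Scale so that $r=1$, and let $k_i=\Psi_S^*h_i(S)$. For a small uniform $c$, the ball $D_i=B_{k_i}(x_i,c)$ is convex and has uniformly bounded geometry, and $k_i\leq A_1h_0$ on it. Let $y,y'\in D_i$ have $k_i$-distance $l$. Proposition \ref{prop:dist}(b) and \eqref{eq:shrink} give
$$d_0(y,y')\leq C\sqrt s+(S/s)^Cl\qquad\text{for all }s\in(0,S].$$
Optimizing in $s$ gives $d_0(y,y')\leq Cl^\theta$ with a uniform $\theta>0$. So near $x_i$, the identity is uniformly Lipschitz from $d_0$ to $d_{k_i}$, and its inverse is uniformly H\"older. A subsequence of the $D_i$ converges to a smooth Riemannian ball. By the Arzel\`a--Ascoli theorem, we obtain a bi-H\"older homeomorphism from a neighbourhood of $x$ onto a neighbourhood of the centre of this ball.

If $X$ is compact, the flows and the $\Psi_S$ are defined on all of $M_i$, with uniform constants. Along subsequences, $(M_i,k_i)$ converges smoothly to a closed manifold, and the same estimates show that this manifold is homeomorphic to $X$.
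\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Rn}]
Apply Theorem \ref{thm:main} or Theorem \ref{thm:3d} for each $T$, and put $\tau=ST$. By Proposition \ref{prop:dist}(b), the set $\Psi_\tau^{-1}\big(B_\tau(\Psi_\tau(p),\sqrt{\tau/\a})\big)$ contains $B_0(p,c\sqrt T)$, with $c>0$ independent of $T$. This set is diffeomorphic to $\R^n$. A manifold in which every compact set lies in an open set diffeomorphic to $\R^n$ is itself diffeomorphic to $\R^n$, by the Brown--Stallings lemma \cite{Mil}.
\end{proof}

\section{Examples}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We put a shallow dent in the product of a narrow cone with $\R^{n-3}$. Let $k=n-2\geq2$, and use coordinates $x=(s,y)\in[0,\infty)\times\R^{k-1}$. Fix a small $a>0$ and put $\rho=a^2$. The parameter $\theta>0$ will be small in terms of $a$.

Let $\psi_0(s)$ be smooth and concave, equal to $s$ near $0$ and to $\theta(1+s)$ for $s\geq\frac12$. Let $0\leq\eta\leq1$ be smooth and supported in the unit ball of $\R^k$, with $\eta(0)=1$. With $x_*=(1,0)$, define on $\R^3\times\R^{n-3}$
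$$\bar g=|dx|^2+\psi_0^2\,g_{S^2},\qquad g=|dx|^2+\psi^2g_{S^2},\qquad\psi=\psi_0\Big(1-a\,\eta\Big(\frac{x-x_*}\rho\Big)\Big).$$
Both metrics are complete, with bounded curvature and Euclidean volume growth, and $\bar g$ has non-negative curvature operator.

\emph{The Kato constant.} The curvature operator of $g$ has eigenvalues $0$, $(1-|\nabla\psi|^2)/\psi^2$, and those of $-\nabla^2\psi/\psi$. So $\IC\leq C_na\rho^{-2}1_W$, where $W=\{|x-x_*|\leq\rho\}$. Since $\frac12\bar g\leq g\leq\bar g$, the heat kernel of $g$ satisfies Gaussian upper bounds for all times, with dimensional constants \cite{SC1}. Integrating them in time, and using balls and volumes of $\bar g$, we get
$$\kappa_{\infty,\mathrm{IC1}}\leq C_na\rho^{-2}\sup_{o}\int_0^\infty\frac{\Vol(W\cap B(o,r))}{\Vol\,B(o,r)}\,r\,dr.$$
We have $\Vol\,W\leq C_n\theta^2\rho^k$. If $r\geq\rho$ and $B(o,r)$ meets $W$, then doubling gives $\Vol\,B(o,r)\geq C_n^{-1}\theta^2r^k(1+r)^2$. Hence
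$$\kappa_{\infty,\mathrm{IC1}}\leq C_na\rho^{-2}\Big(\rho^2+\rho^k\int_\rho^\infty\frac{r^{1-k}}{(1+r)^2}\,dr\Big)\leq C_na\log\frac1a,$$
because $k\geq2$. Fix $a$ so that this is at most $\e$. From now on, constants may depend on $a$ but not on $\theta$.

\emph{The singularity.} Suppose that for a sequence $\theta\to0$, the bounded curvature flow from $g$ exists on $[0,t_*]$, where $2t_*=\theta^2(2-a)^2$. By uniqueness it is $O(3)$-invariant, hence a warped product with fibre $\psi^2g_{S^2}$ over $\{s>0\}$. From $\p_t\psi=\Delta_{\mathrm{base}}\psi+(|\nabla\psi|^2-1)/\psi$ we get
\begin{equation}\label{eq:psi}
(\p_t-\Delta)(\psi^2+2t)=-4|\nabla\psi|^2\leq0.
\end{equation}

Let $D=\{|x-x_*|\leq2\rho\}$. We claim that $|\Rm|\leq C\theta^{-2}$ for $t\in[0,t_*]$ on the initial $\theta$-neighbourhood of $\p D\times S^2$. Indeed, the metrics $\theta^{-2}g$, based at points over $\p D$, subconverge smoothly to cylinders $S^2\times\R^k$ of radius in $[2-2\rho,2+2\rho]$. As $2-2\rho>2-a$, the flows of these cylinders have uniformly bounded geometry up to time $\theta^{-2}t_*$. Now use Lu's theorem \cite[Theorem 1.2]{Lu}: in a complete flow of bounded curvature, a curvature bound and a volume lower bound on an initial ball give a curvature bound on a smaller ball for a definite time. With Hamilton's compactness theorem and uniqueness, it shows that the rescaled flows converge to the shrinking cylinder on a time interval of definite length. Repeating this a bounded number of times proves the claim.

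Let $F$ be the bounded $\R^k$-valued solution of the heat equation along the flow whose initial value is a fixed compactly supported smooth function of $x$, equal to $x-x_*$ on $\{|x-x_*|\leq3\rho\}$. It is $O(3)$-invariant. By Bochner's formula and the maximum principle, $2|\nabla F|^2\leq C_1$, and so $(\p_t-\Delta)(|F|^2+C_1t)\geq0$. On $\p D\times[0,t_*]$, the claim and interior estimates give $|\nabla^2F|\leq C/\sqrt t$. Hence on this set
$$|F-(x-x_*)|\leq C\theta,\qquad\psi^2+2t\leq C\theta^2.$$
Initially $\psi(x_*)=\theta(2-2a)$. So for $C_2$ large and $\theta$ small, the inequality
$$\psi^2+2t\leq\theta^2\big(2-\tfrac32a\big)^2+C_2\theta^2\big(|F|^2+C_1t\big)$$
holds on the parabolic boundary of $D\times[0,t_*]$. By \eqref{eq:psi} it holds throughout. On $\p D$, the map $F(\cdot,t_*)$ is close to $x-x_*$, so it has a zero in $D$ by degree theory. At this zero we find $(2-a)^2\leq(2-\frac32a)^2+C\theta^2$, which is false for small $\theta$.

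So for some $\theta>0$ the flow becomes singular in finite time. The rescaled metrics $\lambda^2g$ have the same $\kappa_{\infty,\mathrm{IC1}}$ and the same $v$, while their singular times tend to $0$ with $\lambda$. Finally, any complete flow from $\lambda^2g$ with $|\Rm|\leq\a/t$ has bounded curvature by \cite[Theorem 3.1]{Chen}, and so agrees with the flow just considered by \cite{CZ1}.
\end{proof}

\begin{prop}\label{prop:sharp}
There are complete metrics on $\R\times S^2$, with $\kappa_1\leq2$ and a uniform lower bound on the volumes of unit balls, which converge to two copies of $\R^3$ glued at the origin. Thus Corollary \ref{cor:limit}{\rm(iii)} and Theorem \ref{thm:3d} fail at the constant $2$.
\end{prop}
\begin{proof}
For small $\rho>0$ put $\sigma=\rho^2/3$. Let $\psi(s)$ be smooth and convex, with $\psi=\rho+|s|$ for $|s|\geq\sigma$, and let $g=ds^2+\psi^2g_{S^2}$. The volume bound and the convergence as $\rho\to0$ are clear.

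Here $\Ric_-=2\psi''/\psi$ is supported in $\{|s|\leq\sigma\}$, where $\rho\leq\psi\leq\rho+\sigma$. The function $F=2(\rho+\sigma)/\psi$ satisfies $-\Delta F=2(\rho+\sigma)\psi''/\psi^2\geq\Ric_-$. Hence
$$\int_0^1e^{t\Delta}\Ric_-\,dt\leq F-e^\Delta F.$$
We have $F\leq2$ for $|s|\geq\sigma$, and $F\leq2+2\rho/3$ everywhere. In particular $\kappa_1\leq3$. Since $\Delta\psi^2=6\psi'^2+\psi^2\Ric_-$, on $\{|s|\leq\sigma\}$ we get $e^\Delta\psi^2\leq6+4(\rho+\sigma)^2\leq9$. Jensen's inequality then gives $e^\Delta F\geq2\rho/3$ there. So $\kappa_1\leq2$, although the limit is not a manifold.

Suppose that Theorem \ref{thm:3d} held for these metrics with uniform constants. The lowest eigenvalue of $\Ric$ is non-positive everywhere, so \eqref{eq:conf} would give $\Delta u\leq Cu$. Small balls would then be uniformly admissible in Case B, and the proof of Corollary \ref{cor:limit} would show that the limit is a manifold.
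\end{proof}

\end{document}
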